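\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Two nodal domains in Euclidean space]
{Euclidean domains on which most eigenfunctions have two nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

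\begin{abstract}
Let $n\ge 3$ and $\varepsilon>0$. We construct an open set of smooth bounded
domains in $\R^n$ such that, for almost every domain in this set, a proportion
at least $1-\varepsilon$ of the Dirichlet eigenfunctions have exactly two nodal
domains. No symmetry is imposed. For $n\geq 4$ we also show that there are
strictly convex domains, arbitrarily close to the ball, for which the
proportion equals one.
\end{abstract}

\maketitle

\section{Introduction}

Junehyuk Jung and Steve Zelditch \cite{JZ} discovered closed three-manifolds on
which a density one sequence of Laplace eigenfunctions has exactly two nodal
domains. Cianci, Judge, Lin, and Sutton \cite{CJLS} proved the same for generic
invariant metrics on a large class of circle bundles (see also \cite{JZ2}).
These results depend on an exact circle symmetry, and they give no information
once the symmetry is broken. Here we show that the phenomenon does not require
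symmetry, and that it occurs in the original setting of Courant's theorem, the
Dirichlet problem in Euclidean space.

Let $\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of a smooth
bounded connected domain $\Omega$. Let $\Gcal(\Omega)$ be the set of indices
$i$ such that \emph{every} real eigenfunction with eigenvalue $\lambda_i$ has
exactly two nodal domains.

\begin{thm}\label{thm:main}
For each $n\ge3$ and $\varepsilon>0$, there is a nonempty $C^\infty$-open set
$\Ucal$ of smooth bounded connected domains in $\R^n$ such that:
\begin{enumerate}
\item For almost every $\Omega\in\Ucal$, the set $\Gcal(\Omega)$ has lower
density at least $1-\varepsilon$.
\item For each $\Omega$ in a residual subset of $\Ucal$, the set
$\Gcal(\Omega)$ has upper density at least $1-\varepsilon$.
\end{enumerate}
\end{thm}

The domains in $\Ucal$ are shells bounded by two $(n-1)$-dimensional tori, and
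they are parametrized by pairs of functions on a torus. `Almost every' means
that there is a finite-dimensional space $E$ of such pairs so that the
exceptional set meets each translate of $E$ in a set of Lebesgue measure zero.

In dimension at least four, a symmetry allows us to remove $\varepsilon$ and to
make the domain convex. Write $\R^n=\C^2\times\R^{n-4}$, and let the circle act
by scalar multiplication on $\C^2$. Each smooth invariant function $\varrho$ on
$S^{n-1}$ determines a domain
$\Omega_\varrho=\{r\theta:\theta\in S^{n-1},\ 0\le r<e^{\varrho(\theta)}\}$,
which is strictly convex if $\varrho$ is $C^2$-small.

\begin{thm}\label{thm:convex}
Let $n\ge4$. For $\varrho$ in a residual set of smooth invariant functions,
each non-invariant real Dirichlet eigenfunction of $\Omega_\varrho$ lies in a
two-dimensional eigenspace and has exactly two nodal domains. In particular,
$\Gcal(\Omega_\varrho)$ has density one.
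\end{thm}

These theorems run against the usual picture of nodal statistics. Both for
separable domains and in the random wave model of chaotic ones, the typical
$i$-th eigenfunction has on the order of $i$ nodal domains \cite{BGS,BS,NS}.
For certain ergodic billiards on surfaces, the nodal count is known to tend to
infinity along a sequence of density one \cite{JZ3}. By
Theorem~\ref{thm:main}, even this weaker statement is false for the generic
domain in $\R^n$ when $n\ge3$. Stern \cite{Stern} and Lewy \cite{Lewy} found
sequences of eigenfunctions with two nodal domains on the square and the
sphere, but these have density zero and use multiple eigenvalues. On a generic
flat torus the eigenfunctions $\cos(k\cdot x+\alpha)$ with $k$ primitive have
two nodal domains and have positive density. We know of no earlier smooth
Euclidean domain for which $\Gcal(\Omega)$ has positive density.

The eigenfunctions in Theorem~\ref{thm:main} are sums of two waves, one
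travelling toward the outer wall of the shell and one toward the inner wall. If
the two amplitudes were equal, then the nodal domains would form a checkerboard
of long tubes. The sign of the difference of the amplitudes decides which two
of the four tubes along an edge are joined. This is the mechanism of Stern and
Lewy. When $n\ge3$, however, each edge is long enough to encounter both signs,
and so both pairs are joined.

In \S\ref{sec:prelim} and \S\ref{sec:quasi} we construct these waves as
quasimodes attached to KAM tori, following Lazutkin \cite{Laz}, Colin de
Verdi\`ere \cite{CdV}, and Popov and Topalov \cite{PT}. A quasimode need not be
close to an eigenfunction \cite{Arnold}. In \S\ref{sec:modes} we show that, for
almost every domain, most of ours are uniformly close to eigenfunctions. The
idea of separating quasi-eigenvalues by means of a parameter and then comparing
with Weyl's law appears in the work of Gomes and Hassell \cite{GH} on scarring.
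In \S\ref{sec:nodal} we count the nodal domains, and in \S\ref{sec:shells} we
construct $\Ucal$ and prove Theorem~\ref{thm:main}.

Theorem~\ref{thm:convex} is proven in \S\ref{sec:circle}, which is independent
of the other sections. Its outline is that of \cite{JZ} and \cite{CJLS}, which
goes back to Uhlenbeck \cite{Uhl}. The difference is that a domain can be
varied only along its boundary, and first variations no longer suffice. We use
instead Henry's method of rapidly oscillating variations \cite{Henry}. For
earlier work on eigenvalues of symmetric domains, see \cite{Pereira}.

\begin{remk}
Hoffmann-Ostenhof \cite{HO} asked whether there is always \emph{some} sequence
of eigenfunctions whose nodal count tends to infinity. We do not settle this
question, since we have no control of the indices outside $\Gcal(\Omega)$. We
also do not know whether $\Gcal(\Omega)$ can have density one for a smooth
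domain in $\R^3$.
\end{remk}

\section{Preliminaries}\label{sec:prelim}

We write $\Delta=\operatorname{div}\nabla$ and $d=n-1\ge2$. Let
$\Gamma\subset\R^d$ be a lattice, let $\T=\R^d/\Gamma$, and let
$\Gamma^*=\{q:q\cdot\Gamma\subset2\pi\Z\}$. Let $X=\T\times[0,1]$ with
coordinates $(x,y)$. We call $\{y=0\}$ the bottom and $\{y=1\}$ the top. A
\emph{family} is a smooth family of Riemannian metrics $g_t$ on $X$, where
$t=(t_q)_{q\in Q}$ ranges over a neighborhood of a point $t^0\in\R^Q$ and $Q$
is finite.

Call a nonempty compact set $D\subset\R^d$ \emph{Diophantine} if each of its
nonempty relatively open subsets has positive measure and there is $\gamma>0$
so that
\begin{equation}\label{eqn:dioph}
|1-e^{iq\cdot\omega}|\ \ge\ \gamma|q|^{-n}
\qquad\text{for all }\omega\in D,\ q\in\Gamma^*\setminus\{0\}.
\end{equation}
Each bounded open set contains a Diophantine set of nearly full measure. If a
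smooth function vanishes on $D$, then its gradient vanishes at the density
points of $D$, and hence on $D$. By induction, \emph{a smooth function that
vanishes on $D$ vanishes there to infinite order}.

\begin{defn}
A \emph{system of phases} over $D$ consists of a vector
$p\in\R^d\setminus\{0\}$, a number $a>0$, a diffeomorphism $\chi$ of $\R^d$
that commutes with $\Gamma$, and two real functions
$S_\pm=p\cdot x+\sigma_\pm$ with $\sigma_\pm\in C^\infty(X)$. These depend
smoothly on $(\omega,t)$ near $D\times\{t^0\}$ and satisfy:
\begin{enumerate}[label=(P\arabic*)]
\item $|\nabla S_\pm|=1$ and $\pm dy(\nabla S_\pm)>0$ with respect to $g_t$,
and $S_+=S_-$ on the bottom.
\item The maps $\omega\mapsto p$ and $(\mu,\omega)\mapsto\mu\cdot(p,a)$,
$\mu>0$, are diffeomorphisms onto their images, and so is
\[
\Theta:X\to\T\times\R,\qquad
\Theta=\Big(x+\frac{\sigma_++\sigma_-}{2|p|^2}\,p,\ S_+-S_-\Big).
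\]
\item If $\omega\in D$, then $S_+-S_-=2a$ on the top. Moreover, the path in the
universal cover that starts at $(\chi(\theta),0)$, follows $\nabla S_+$ to the
top, and then follows $\nabla S_-$ to the bottom, ends at
$(\chi(\theta+\omega),0)$.
\end{enumerate}
\end{defn}

For example, the flat metric $dx^2+dy^2$ has the system
\begin{equation}\label{eqn:flat}
S_\pm=p\cdot x\pm\zeta y,\qquad a=\zeta:=\sqrt{1-|p|^2},\qquad
\omega=2p/\zeta,\qquad \chi=\mathrm{id}.
\end{equation}

We will use the $C^\infty$ KAM theorem, with Whitney smooth dependence on the
frequency and smooth dependence on parameters. See \cite{Poschel,Laz}, the
accounts of Herman's version in \cite{Bost,Fejoz}, and, for billiard maps,
\cite{PT}.

\begin{thm}[KAM]\label{thm:KAM}
Let $F_t$ be a smooth family of exact symplectic maps defined on an open subset
of $T^*\T$, and let $D$ be Diophantine. Suppose that $K^0(\cdot,\omega)$, for
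$\omega$ near $D$, is a smooth family of parametrized Lagrangian graphs whose
cohomology classes $p(\omega)$ satisfy Kolmogorov's condition
$\det\partial_\omega p\ne0$. Suppose that
$F_{t^0}(K^0(\theta,\omega))=K^0(\theta+\omega,\omega)$ for $\omega\in D$. Then
there is a smooth map $K(\theta,\omega,t)$, equal to $K^0$ for $t=t^0$ and
$\omega\in D$, such that
\[
F_t(K(\theta,\omega,t))=K(\theta+\omega,\omega,t)
\qquad\text{for $\omega\in D$ and $t$ near $t^0$.}
\]
These invariant tori are Lagrangian, and each is locally the only one with its
frequency. Each family sufficiently $C^\infty$-close to $F_t$ also has such a
map, and, for any given $r$, this map can be taken to tend to $K$ in $C^r$ as
the family tends to $F_t$.
\end{thm}

The theorem is often stated near a single torus. This is equivalent, because
(\ref{eqn:dioph}) implies that $D$ is a finite disjoint union of arbitrarily
small compact sets.

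\begin{prop}\label{prop:phases}
A system of phases for the metric $g_{t^0}$ extends along $D$ to a system of
phases for the family $g_t$. Each sufficiently close family has a system of
phases over $D$, and any fixed number of its derivatives along
$D\times\{t^0\}$ are as close as we wish to those of a given system for $g_t$.
\end{prop}

\begin{proof}
Let $F_t$ be the billiard map from the bottom to itself, with one reflection at
the top. By (P1)--(P3), the graphs of the tangential differentials of $S_\pm$
on the bottom, parametrized by $\chi$, satisfy the hypotheses of
Theorem~\ref{thm:KAM}.

Conversely, given a map $K$ provided by that theorem, let $\chi$ be its first
component. The image of $K(\cdot,\omega,t)$ is the graph of a one-form, which
is closed if $\omega\in D$. Write the closed part of its flat Hodge
decomposition as $d(p\cdot x+\sigma)$, and let $S_\pm$ be the two solutions of
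the eikonal equation with this boundary value. They exist on all of $X$ because
the rays are $C^1$-close to a foliation transverse to the levels of $y$. If
$\omega\in D$, then by the law of reflection $S_+-S_-$ is constant on the top.
In general let $2a$ be its mean there. The remaining conditions are open.
Finally, by local uniqueness, two systems for $g_t$ that agree at $t^0$ agree
on $D$, and hence to infinite order on $D$, up to a translation of $\theta$ and
a constant added to both $S_\pm$.
\end{proof}

\section{Quasimodes}\label{sec:quasi}

Fix a family and a system of phases. Put $A=4n+5$ and $L=A+n+2$. For large
$\mu$, consider
\[
U_\pm=\exp\Big(i\mu S_\pm+\sum_{l=0}^L(i\mu)^{-l}\,b_{\pm,l}\Big).
\]

\begin{lem}\label{lem:amplitudes}
There are real functions $b_{\pm,l}$ on $X$ and real numbers $c_l$, all smooth
in $(\omega,t)$, such that $(\Delta+\mu^2)U_\pm=O(\mu^{-L})$ and
$b_{+,l}=b_{-,l}$ on the bottom. If $\omega\in D$, then
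$b_{+,l}-b_{-,l}=c_l$ on the top, and $c_l=0$ for even $l$.
\end{lem}

\begin{proof}
Suppressing the sign $\pm$, the transport equations are
\begin{equation}\label{eqn:transport}
2\nabla S\cdot\nabla b_0=-\Delta S,\qquad
2\nabla S\cdot\nabla b_l=-\Delta b_{l-1}-\sum_{i+j=l-1}\nabla b_i\cdot\nabla b_j.
\end{equation}
We integrate them along rays from common data $B_l\circ\chi^{-1}$ on the
bottom. By (P3), for $\omega\in D$ the condition on the top takes the form
$B_l(\theta)-B_l(\theta+\omega)=c_l-r_l(\theta)$, where $r_l$ is already known
and is smooth in all variables. Let $c_l$ be the mean of $r_l$. Obtain $B_l$ by
multiplying the $q$-th Fourier coefficient of $-r_l$, $q\neq0$, by
\[
\psi\big(\gamma^{-1}|q|^{n}|1-e^{iq\cdot\omega}|\big)\big/(1-e^{iq\cdot\omega}),
\]
where $\psi$ is smooth, vanishes near $0$, and equals $1$ on $[1,\infty)$. Then
$B_l$ is smooth in all variables and solves the equation for $\omega\in D$.

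Now let $\omega\in D$, and put $c=\sum(i\mu)^{-l}c_l$. For linear combinations
$u,v$ of $U_\pm$, the field $\bar v\nabla u-u\nabla\bar v$ descends to $X$. Let
$W(u,v)$ be its flux through $\{S_+-S_-=s\}$. By the divergence theorem,
$W(u,v)$ is independent of $s\in[0,2a]$ modulo $O(\mu^{-L})$. The flux
$W(U_+,U_-)$ is $e^{i\mu s}$ times a function all of whose $s$-derivatives are
$O(\mu)$. Averaging against a bump function in $s$ gives
$W(U_+,U_-)=O(\mu^{-L})$. Since $U_+-U_-$ vanishes on the bottom and
$U_+-e^cU_-$ vanishes on the top, both
\[
W(U_+,U_+)+W(U_-,U_-)\quad\text{and}\quad W(U_+,U_+)+|e^c|^2\,W(U_-,U_-)
\]
are $O(\mu^{-L})$. By (P1) we have $|W(U_-,U_-)|\asymp\mu$. Hence
$\Re c=O(\mu^{-L-1})$, and so the even $c_l$ vanish.
\end{proof}

The function $b=b_{+,0}-b_{-,0}$ compares the amplitudes of the two waves.
Define the smooth function $\tilde b$ by
\begin{equation}\label{eqn:b}
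b(x,y)=y(1-y)\,\tilde b(x,y)+y\,b(x,1).
\end{equation}
The last term vanishes for $\omega\in D$.

Let $\Kcal_t=\{\mu\cdot(p,a):\mu>0,\ \omega\in D\}\subset\R^n$. By (P2), the
equation $\xi=\mu_0\cdot(p,a)$ defines a smooth function $\mu_0(\xi,t)$,
homogeneous of degree one, for $\xi$ in a conic neighborhood of $\Kcal_{t^0}$
and $t$ near $t^0$. For large $\xi=(k,\pi j)$ in a smaller conic neighborhood,
the implicit function theorem solves
\begin{equation}\label{eqn:BS}
\mu p=k,\qquad 2\mu a+\Im\sum_l(i\mu)^{-l}c_l=2\pi j
\end{equation}
for $\mu=\mu(\xi,t)$ and $\omega=\omega(\xi,t)$. Moreover,
\begin{equation}\label{eqn:mu}
\log\mu-\log\mu_0=O(|\xi|^{-2})
\end{equation}
together with each $t$-derivative.

Let $\Lcal=\Gamma^*\times\pi\Z$. Fix a bounded fundamental cell for $\Lcal$,
and let $\Lcal_t$ be the set of large $\xi\in\Lcal$ whose cell meets $\Kcal_t$.
If $\xi\in\Lcal_t$, then $\omega(\xi,t)$ lies within $O(\mu^{-1})$ of $D$, and
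so each identity that holds on $D$ holds at $\omega$ modulo $O(\mu^{-\infty})$.
Thus, by (\ref{eqn:BS}), the function $U_+-U_-$ descends to $X$, vanishes on
the bottom, and has trace $O(\mu^{-\infty})$ in $C^\infty$ on the top.
Subtracting $y$ times this trace, we obtain $U_\xi$ with
\begin{equation}\label{eqn:quasimode}
U_\xi=U_+-U_-+O(\mu^{-\infty}),\qquad U_\xi|_{\partial X}=0,\qquad
\|(\Delta+\mu^2)U_\xi\|_\infty=O(\mu^{-L}).
\end{equation}
The functions $S_\pm$ and $S_+\pm S_-$ have no critical points. Therefore
$\|\Re(e^{i\alpha}U_\xi)\|_2\asymp1$, uniformly in $\alpha\in\R$.

From now on $\varepsilon>0$ is fixed, and $v_n$ is the volume of the unit ball
in $\R^n$.

\begin{defn}
A family is \emph{admissible} if it has a system of phases such that, at
$t=t^0$:
\begin{enumerate}[label=(A\arabic*)]
\item $4\vol(\T)\cdot\vol\{\xi\in\Kcal_t:\mu_0\le1\}
>(1-\varepsilon/3)\,v_n\vol(X,g_t)$.
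\item Let $H_q(\omega)$ be the value of $\partial_{t_q}^2\log\mu_0(\xi,t)$ at
$\xi=(p,a)$. Then $\omega\mapsto(H_q(\omega))_{q\in Q}$ is injective on $D$,
and its differential is injective at each point of $D$.
\item For each $\omega\in D$ and $s\in[0,2a]$, the function $\tilde b$ takes
both signs on $\{S_+-S_-=s\}$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:open}
A family sufficiently $C^\infty$-close to an admissible family is admissible.
The lift of an admissible family to a finite cover of $X$ is admissible.
\end{lem}

\begin{proof}
Conditions (A1)--(A3) are open conditions on finitely many derivatives of the
metrics and the phases, and so the first claim follows from
Proposition~\ref{prop:phases}. They are unchanged by lifting. Condition
(\ref{eqn:dioph}) passes to a sublattice of index $R$, with a smaller $\gamma$,
because $|1-e^{iRq\cdot\omega}|\le R\,|1-e^{iq\cdot\omega}|$.
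\end{proof}

\section{Most quasimodes are close to eigenfunctions}\label{sec:modes}

In this section and the next, the family is admissible and $t$ lies in a small
cube $B$ about $t^0$. In particular, (A1) and (A3) hold for each $t\in B$. For
$\xi\in\Lcal_t$, put $J_\xi=[\mu^2-\mu^{-A},\mu^2+\mu^{-A}]$.

\begin{lem}\label{lem:separation}
For almost every $t\in B$, the intervals $J_\xi$ with $\xi\in\Lcal_t$
sufficiently large are pairwise disjoint.
\end{lem}

\begin{proof}
Fix a small closed conic neighborhood of $\Kcal_{t^0}$. If $B$ is small, then
this contains each $\Lcal_t$. Let $\xi\ne\xi'$ be large points of $\Lcal$ in
this neighborhood. It suffices to consider $|\xi|\le|\xi'|\le C|\xi|$. Put
$f(t)=\log\mu(\xi,t)-\log\mu(\xi',t)$. By (A2), homogeneity, and
(\ref{eqn:mu}), for each $t\in B$ we have
\[
|f(t)|+\sum_q|\partial_{t_q}^2f(t)|\ \ge\
c\,\frac{|\xi-\xi'|}{|\xi|}-\frac{C}{|\xi|^2}\ \ge\ \frac{c'}{|\xi|}.
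\]
The derivatives of $f$ of order at most three are bounded. Hence we may divide
$B$ into cubes of side comparable to $|\xi|^{-1}$, on each of which either
$|f|$ or a fixed $|\partial_{t_q}^2f|$ is at least $c''/|\xi|$. In the second
case, the set $\{|f|\le|\xi|^{-A}\}$ meets each segment of the cube in the
$t_q$ direction in a set of length $O(|\xi|^{(1-A)/2})$. In the first case it
misses the cube. Thus
\[
\vol\{t\in B:|f(t)|\le|\xi|^{-A}\}=O(|\xi|^{(3-A)/2})=O(|\xi|^{-2n-1}).
\]
This is summable over the pairs $(\xi,\xi')$. By the Borel--Cantelli lemma, for
almost every $t$ all but finitely many pairs satisfy
$|\mu(\xi,t)^2-\mu(\xi',t)^2|\ge c|\xi|^{2-A}$.
\end{proof}

Fix such a $t$. Let $\Pi_\xi$ be the spectral projection of the Dirichlet
Laplacian $-\Delta$ associated to $J_\xi$. Call $\xi$ \emph{isolated} if
$\Pi_\xi$ has rank two.

\begin{prop}\label{prop:modes}
The eigenvalues that lie in the intervals $J_\xi$ with $\xi$ isolated have
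lower density at least $1-\varepsilon$. If $\xi$ is isolated, then each nonzero
real function in the range of $\Pi_\xi$ has a multiple $u$ such that, for some
$\alpha\in\R$,
\begin{equation}\label{eqn:close}
\|u-\Re\big(e^{i\alpha}(U_+-U_-)\big)\|_\infty=O(\mu^{-2}).
\end{equation}
\end{prop}

\begin{proof}
The elliptic estimate at scale $\mu^{-1}$ states that
\[
\|V\|_\infty\le C\mu^{n/2}\|V\|_2+C\mu^{-2}\|(\Delta+\mu^2)V\|_\infty
\qquad\text{if }V|_{\partial X}=0.
\]
We also have the standard bound $\|\Pi_\xi\|_{L^2\to L^\infty}=O(\mu^{n/2})$.
Let $V=(1-\Pi_\xi)U_\xi$. By (\ref{eqn:quasimode}) and the spectral theorem,
$\|V\|_2=O(\mu^{A-L})$, and hence $\|V\|_\infty=O(\mu^{-2})$. It follows that
$\Pi_\xi$ is injective on the span of $\Re U_\xi$ and $\Im U_\xi$. So its rank
is at least two, and (\ref{eqn:close}) holds if the rank equals two.

Let $P$ be the number of $\xi\in\Lcal_t$ with $J_\xi\subset[0,M^2]$, let $P_2$
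be the number of these that are isolated, and let $N$ be the number of
eigenvalues in $[0,M^2]$. The cells of $\Lcal_t$ cover $\Kcal_t$ outside a
bounded set, and each has volume $(2\pi)^n/(2\vol(\T))$. By Weyl's law,
$N\sim v_n\vol(X,g_t)(M/2\pi)^n$. Thus (A1) gives $2P\ge(1-\varepsilon/3)N$ for
large $M$. By Lemma~\ref{lem:separation}, we have $2P_2+3(P-P_2)\le N+O(1)$.
Therefore $2P_2\ge(1-\varepsilon)N-O(1)$.
\end{proof}

\section{Nodal sets}\label{sec:nodal}

Given $\xi=(k,\pi j)\in\Lcal_t$, write $k=mk_0$, where $m$ is a positive
integer and $k_0$ is primitive in $\Gamma^*$.

\begin{prop}\label{prop:nodal}
If $|k_0|$ is sufficiently large, then each Dirichlet eigenfunction $u$ with
eigenvalue in $J_\xi$ that satisfies (\ref{eqn:close}) has exactly two nodal
domains.
\end{prop}

\begin{proof}
Write $e^{i\alpha}U_\pm=|U_\pm|\,e^{i(\varphi\pm w)}$, where
\[
\varphi=\tfrac{\mu}{2}(S_++S_-)+\alpha+O(\mu^{-1}),\qquad
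w=\tfrac{\mu}{2}(S_+-S_-)+O(\mu^{-1})
\]
in $C^\infty$. Then $w=0$ on the bottom and $w=\pi j+O(\mu^{-\infty})$ on the
top. Define $x'\in x+\R k$ by $\varphi=k\cdot x'+\alpha$. The map $(x',2w/\mu)$
is $C^1$-close to $\Theta$, and so it gives uniformly bi-Lipschitz coordinates
on $X$. We lift paths in the $(\varphi,w)$ plane to $X$ by moving $x'$ parallel
to $k$. A path of bounded length lifts to a path of length $O(\mu^{-1})$.

Put $v=u/(|U_+|+|U_-|)$ and $\rho=\tanh(b/2)$. Since
$\log|U_+/U_-|=b+O(\mu^{-2})$, we have
\begin{align}
v&=\tfrac{1+\rho}{2}\cos(\varphi+w)-\tfrac{1-\rho}{2}\cos(\varphi-w)
+O(\mu^{-2})\label{eqn:waves}\\
&=-\sin\varphi\,\sin w+\rho\cos\varphi\,\cos w+O(\mu^{-2}).\label{eqn:board}
\end{align}
The function $\varphi$ is well defined modulo $2\pi m$. For $i\in\Z/2m\Z$ and
$0\le l<j$, define the \emph{core}
\[
C_{i,l}=\{\varphi=(i+\tfrac12)\pi,\ w=(l+\tfrac12)\pi\}.
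\]
Because $k_0$ is primitive, each core is a connected torus. On $C_{i,l}$ the
sign of $v$ is $(-1)^{i+l+1}$.

We first show that each nodal domain $Y$ contains a core. By (\ref{eqn:waves}),
the set $\{|v|\le\eta\}$ occupies a fraction at most $\delta$ of each
coordinate cube of side $\mu^{-1}$, where $\delta\to0$ as $\eta\to0$, uniformly
for large $\mu$. Suppose that $Y$ lies in this set, and let $u_Y$ be the
extension of $u|_Y$ by zero. The H\"older and Sobolev inequalities on each cube
give
\[
\int u_Y^2\ \le\ C\delta^{2/n}\int\big(\mu^{-2}|\nabla u_Y|^2+u_Y^2\big)
\ \le\ C'\delta^{2/n}\int u_Y^2.
\]
This is impossible for a small fixed $\eta$. So $Y$ contains a point at which,
say, $v>\eta$. From this point, move $\varphi+w$ linearly to the nearest even
multiple of $\pi$ and, at the same time, move $\varphi-w$ linearly to the
nearest odd multiple. Along this path $\rho$ changes by $O(\mu^{-1})$, and with
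$\rho$ frozen both terms in (\ref{eqn:waves}) are nondecreasing. Hence $v$
remains positive, and the path ends on a core. The path changes $w$ by at most
$\pi$, and it does not leave $X$. Indeed, if it starts within $O(\mu^{-1})$ of
$\partial X$, then $\rho=O(\mu^{-1})$ by (\ref{eqn:b}). Thus
$\sin\varphi\sin w<0$ at the starting point, and the path goes to the center of
the square of the grid $\{\sin\varphi\sin w=0\}$ in which it starts.

Next we join the cores. Let $0<l<j$. By (A3) and compactness, the hypersurface
$\{w=l\pi\}$ contains a ball of fixed radius on which $\tilde b\ge c$, and
another on which $\tilde b\le-c$, where $c>0$ is fixed. In the coordinate $x'$,
the edge $\{\varphi=i\pi,\ w=l\pi\}$ is $\pi/|k_0|$-dense in this hypersurface.
So if $|k_0|$ is large, then the edge meets both balls. Through a point of the
edge, consider the two diagonal paths
\[
\varphi=i\pi+s,\qquad w=l\pi\pm s,\qquad |s|\le\pi/2.
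\]
Along them $y(1-y)\ge c'/\mu$, and by (\ref{eqn:board})
\[
(-1)^{i+l}\,v=\mp\sin^2s+\rho\cos^2s+O(\mu^{-2}).
\]
For each choice of sign, take the point in the ball where $\mp\tilde b\ge c$.
Then $\mp\rho\ge c''/\mu$ along the path by (\ref{eqn:b}), and so $v$ does not
vanish on it.

Thus, for each $i$ and each $0<l<j$, the core $C_{i,l-1}$ lies in the same
nodal domain as both $C_{i+1,l}$ and $C_{i-1,l}$. Since $j\ge2$, all of the
cores of a given sign lie in one nodal domain.
\end{proof}

\begin{coro}\label{coro:admissible}
If the family $g_t$ is admissible, then for almost every $t$ near $t^0$ the set
$\Gcal(X,g_t)$ has lower density at least $1-\varepsilon$.
\end{coro}

\begin{proof}
The points $\xi$ with $|k_0|$ bounded lie in finitely many two-dimensional
planes. Since $n\ge3$, they have density zero. Combine
Propositions~\ref{prop:modes} and~\ref{prop:nodal}.
\end{proof}

\section{Toroidal shells}\label{sec:shells}

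We first find an admissible family of corrugated slabs, and then we bend the
slabs into shells. Let $\Gamma=2\pi\Z^d$, and let $Q\subset\Z^d\setminus\{0\}$
be a finite set that contains no pair $\pm q$. Put
$h_t(x)=\sum_{q\in Q}t_q\cos(q\cdot x)$. We identify the slab
$\{0\le z\le1+h_t(x)\}$ with $X$ by $z=(1+h_t(x))\,y$.

\begin{prop}\label{prop:slab}
There exist $Q$ and an arbitrarily small $t^0$ such that the Euclidean metrics
of these slabs form an admissible family.
\end{prop}

\begin{proof}
At $t=0$ we have the phases (\ref{eqn:flat}). Choose a Diophantine set
$D\subset\{\omega_1>0\}$ so large that $\Kcal_0$ contains nearly all of the
quarter ball $\{|\xi|\le1,\ \xi_1>0,\ \xi_n>0\}$. Then (A1) holds at $t=0$. For
each $Q$, Proposition~\ref{prop:phases} provides phases for small $t$. Since
(P3) holds to infinite order on $D$, we may expand it in $t$ with $p$ held
fixed.

Let $\omega\in D$, and let only one coordinate $t=t_q$ vary. Put
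$\beta=q\cdot\omega/2$, and note that $\sin\beta\ne0$. The first order term of
$S_\pm$ is constant along the unperturbed rays, and (P3) determines it up to a
constant:
\[
S_\pm=p\cdot x\pm\zeta z
+t\,\frac{\zeta}{\sin\beta}\,\sin(q\cdot x\mp\beta z)+t^2s_\pm+O(t^3).
\]
The mean over $x$ of the second order term of the eikonal equation gives
\[
\partial_z\langle s_\pm\rangle=\mp\frac{\zeta\,(|q|^2+\beta^2)}{4\sin^2\beta}.
\]
Hence the mean of $S_+-S_-$ over $z=1+t\cos(q\cdot x)$ is
\[
2a=2\zeta-t^2\zeta\Big(\frac{|q|^2+\beta^2}{2\sin^2\beta}+\beta\cot\beta\Big)
+O(t^3).
\]
We differentiate $\mu_0\,a(k/\mu_0,t)=\pi j$ twice and use
$\zeta-p\cdot\nabla_p\zeta=1/\zeta$ to obtain
\begin{equation}\label{eqn:H}
H_q=\zeta^2\cdot\frac{|q|^2+\beta^2+\beta\sin2\beta}{2\sin^2\beta}
\qquad\text{at }t=0.
\end{equation}
This holds on $D$ and so may be differentiated there.

The numbers $q\cdot\omega/2$ are dense modulo $\pi$. So, given a unit vector
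$e$, we can let $q\to\infty$ with $q/|q|\to e$ and with $\beta$ tending modulo
$\pi$ to any prescribed value. By (\ref{eqn:H}), the lower limit of
$2H_q/|q|^2$ as $q\to\infty$ in the direction $e$ equals
$1-|p|^2+(e\cdot p)^2$. These numbers determine $\pm p$, and so the functions
$H_q$ separate the points of $D$. Given a tangent vector $\dot\omega\neq0$,
take $e\cdot\dot\omega\ne0$ and $\beta\to\pi/4$ modulo $\pi$. Then
$|dH_q(\dot\omega)|\asymp|q|^3$. By compactness, some finite set $Q$ satisfies
(A2) at $t=0$.

Next we compute $b$, which vanishes at $t=0$. Put
$C_q=(|q|^2+\beta^2)/(2\sin\beta)$. By (\ref{eqn:transport}) and the boundary
conditions in Lemma~\ref{lem:amplitudes}, up to a common constant,
\[
\partial_{t_q}b_{\pm,0}=\pm C_q\,z\sin(q\cdot x\mp\beta z)
-C_q\cot\beta\,\cos(q\cdot x\mp\beta z)
\]
at $t=0$. Therefore
\[
\partial_{t_q}\tilde b=2C_q\,\sin(q\cdot x)\cdot
\frac{y\cos\beta y-\cot\beta\,\sin\beta y}{y(1-y)}.
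\]
For small $\beta$ the last factor is $\beta^2(1+y)/3+O(\beta^4)$, and so it has
no zero in $[0,1]$. Since $d\ge2$, for each $\omega\in D$ there is a $q\neq 0$
for which $|\beta|$ is this small. By compactness, we may enlarge $Q$ so that
it contains such a $q$ for each $\omega\in D$.

Let $t^0=(\delta,\ldots,\delta)$. As $\delta\to0$, the function
$\tilde b/\delta$ converges uniformly. For each $y\in[0,1]$ and $\omega\in D$,
the limit is a nonzero trigonometric polynomial in $x$ with mean zero, and so
it takes both signs. The level sets of $S_+-S_-$ converge to those of $y$.
Hence (A3) holds for small $\delta>0$, and (A1) and (A2) persist.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem~\ref{thm:main}]
We bend the coordinate directions $x_1,\ldots,x_d$ into circles, one at a time.
Suppose that $1\le i\le d$ and that
\[
\Psi:\ \prod_{r<i}(\R/2\pi R_r\Z)\times[-1,2]\ \to\ \R^i
\]
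is an embedding, where the $R_r$ are positive integers. Suppose also that the
slabs form an admissible family with respect to the metric
$|d\Psi|^2+dx_i^2+\cdots+dx_d^2$ and the lattice
$2\pi(R_1\Z\times\cdots\times R_{i-1}\Z\times\Z^{d-i+1})$. For $i=1$ and
$\Psi=z$, this is Proposition~\ref{prop:slab}. For a large integer $R$, define
\[
\Psi'=\big((R+\Psi_1)\cos(x_i/R),\ (R+\Psi_1)\sin(x_i/R),\
\Psi_2,\ldots,\Psi_i\big).
\]
This is an embedding when $x_i$ is taken modulo $2\pi R$, and
\[
|d\Psi'|^2=|d\Psi|^2+(1+\Psi_1/R)^2\,dx_i^2.
\]
The new metric is periodic with respect to the \emph{old} lattice, and it
converges in $C^\infty$ to the old metric as $R\to\infty$. By
Lemma~\ref{lem:open}, the new family is admissible for some large $R=R_i$, and
it remains so when we pass to the cover on which $x_i$ has period $2\pi R_i$.

After $d$ steps we have an embedding $\Psi:\T\times[-1,2]\to\R^n$. For
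$e_0,e_1\in C^\infty(\T)$, let $\Omega(e_0,e_1)$ be the image of
$\{e_0(x)<z<1+e_1(x)\}$. The family $\Omega(0,h_t)$ is admissible. By
Lemma~\ref{lem:open}, so is $\Omega(e_0,e_1+h_{t-t^0})$ for each $(e_0,e_1)$ in
an open neighborhood of $(0,h_{t^0})$. Let $\Ucal$ be the corresponding open
set of domains, and let $E=\{(0,h_t):t\in\R^Q\}$. By
Corollary~\ref{coro:admissible}, the exceptional subset of $\Ucal$ meets each
translate of $E$ in a set that is locally null, and hence null.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{thm:main}]
We claim that $i\in\Gcal(\Omega)$ is an open condition on $\Omega$. Let
$\Omega_r\to\Omega$, and let $u_r$ be a normalized real eigenfunction with
eigenvalue $\lambda_i(\Omega_r)$. A subsequence converges locally uniformly to
an eigenfunction $u$ with eigenvalue $\lambda_i(\Omega)$. In the two nodal
domains of $u$, choose connected compact sets that fill all but a small volume
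of $\Omega$. For large $r$, each lies in a nodal domain of $u_r$, and the signs
are opposite. By the Faber--Krahn inequality there is no room for a third nodal
domain. This proves the claim.

Hence, for each $r$, the set of $\Omega\in\Ucal$ such that
$\#(\Gcal(\Omega)\cap[1,N])>(1-\varepsilon-1/r)N$ for some $N\ge r$ is open. By
part (1) it is dense. Take the intersection over $r$.
\end{proof}

\section{Circle-invariant domains}\label{sec:circle}

In this section $n\ge4$, $\Omega=\Omega_\varrho$, and $\Sigma=\partial\Omega$.
Let $V$ be the vector field that generates the circle action. The action is
free outside $F=\{0\}\times\R^{n-4}$. A covector on $\Sigma\setminus F$ is
\emph{horizontal} if it annihilates $V$. At each point, the horizontal
covectors form a space of dimension $n-2\ge2$.

A complex function $f$ has \emph{weight} $m$ if
$f(e^{i\theta}\cdot x)=e^{im\theta}f(x)$. The Laplacian preserves weights, and
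conjugation exchanges the weights $m$ and $-m$. If $f$ is a Dirichlet
eigenfunction, then by uniqueness in the Cauchy problem, $\phi=\partial_\nu f$
is nonzero on a dense open subset of $\Sigma$.

\subsection{Some variational formulas}
A linear path of functions $\varrho$ can be realized by equivariant
diffeomorphisms that depend analytically on the parameter. The normal velocity
$h$ of $\Sigma$ is an arbitrary smooth invariant real function. By Hadamard's
formula \cite{Henry}, if $f_1,\ldots,f_r$ is an orthonormal basis of an
eigenspace in weight $m$, then the derivatives of the eigenvalue branches are
the eigenvalues of the matrix
\begin{equation}\label{eqn:Hadamard}
\Big(-\int_\Sigma h\,\phi_i\,\bar\phi_j\Big)_{i,j}.
\end{equation}

Let $\Pi$ be the orthogonal projection onto the full $\lambda$-eigenspace. The
Dirichlet problem for $\Delta+\lambda+\Pi$ is uniquely solvable. Its
Dirichlet-to-Neumann map $\Ncal$ is a classical pseudodifferential operator
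with principal symbol $|\xi|$ \cite[Ch.~7]{Taylor}, and it commutes with
complex conjugation.

Let $w$ be a function that depends smoothly on the domain, vanishes on the
boundary, and solves $(\Delta+\lambda)w=0$ near the boundary. Let $\dot w$ be
its derivative at fixed points of space. Suppose that $(\Delta+\lambda)\dot w$
lies in a finite-dimensional space that does not depend on $h$. This holds for
an eigenfunction, since then $(\Delta+\lambda)\dot w=-\dot\lambda w$. We have
$\dot w|_\Sigma=-h\,\partial_\nu w$ and
$\partial_\nu^2w=-\kappa\,\partial_\nu w$, where $\kappa$ is the mean
curvature. So, following the boundary in the normal direction,
\begin{equation}\label{eqn:normal}
(\partial_\nu w)^{\boldsymbol\cdot}\ \equiv\
-\Ncal(h\,\partial_\nu w)-\kappa\,h\,\partial_\nu w
\end{equation}
modulo a finite-dimensional space that does not depend on $h$.

\begin{lem}\label{lem:symbol}
Let $\phi_1,\phi_2$ be smooth functions of weights $m_1,m_2$ without zeros on a
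nonempty invariant open set $W\subset\Sigma\setminus F$. Put
$\vartheta_j=\Im(d\phi_j/\phi_j)$ and $\alpha=\log|\phi_1/\phi_2|$. For real
invariant $h\in C_c^\infty(W)$, define on $W$
\[
Ph=\phi_1^{-1}\Ncal(\phi_1h)-\phi_2^{-1}\Ncal(\phi_2h).
\]
\begin{enumerate}[label=(\alph*)]
\item If $\alpha=0$ and $h\mapsto\Re Ph$ has finite rank, then $m_1=\pm m_2$.
\item If $\vartheta_1=\vartheta_2$ and $h\mapsto\Im Ph$ has finite rank, then
$d\alpha=0$ wherever the horizontal part of $\vartheta_1$ is nonzero.
\end{enumerate}
\end{lem}

\begin{proof}
If $\sigma$ is the full symbol of $\Ncal$ in a chart, then that of
$\phi^{-1}\Ncal\phi$ is
\[
\sum_I\frac{(-i)^{|I|}}{I!}\,\partial_\xi^I\sigma\cdot\frac{\partial^I\phi}{\phi}.
\]
Since $\Ncal$ commutes with conjugation, we obtain the symbols of $\Re P$ and
$\Im P$ by taking real and imaginary parts of the coefficients
$\partial^I\phi_j/\phi_j$. In both cases the terms with $|I|\le1$ cancel. So
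the operators have order $-1$, and their principal symbols are, respectively,
\[
\frac{|\vartheta_1^\perp|^2-|\vartheta_2^\perp|^2}{2|\xi|}
\qquad\text{and}\qquad
-\frac{\vartheta_1^\perp\cdot d\alpha^\perp}{|\xi|},
\]
where $\perp$ denotes the component orthogonal to $\xi$.

We claim that these vanish at each horizontal $\xi\neq0$. Choose an invariant
real function $\psi$ whose differential at the base point is $\xi$, and an
invariant cutoff $\eta$ supported near the orbit of this point. Apply the
complexified operator to $\tau\eta e^{i\tau\psi}$. As $\tau\to\infty$, the
result is $\eta e^{i\tau\psi}$ times the principal symbol at $d\psi$, plus
$o(1)$. It tends weakly to zero and lies in a finite-dimensional space. So it
tends strongly to zero, and the claim follows.

In case (a), for each horizontal $\xi$ we obtain
\[
\big((\vartheta_1-\vartheta_2)\cdot\xi\big)
\big((\vartheta_1+\vartheta_2)\cdot\xi\big)
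=(|\vartheta_1|^2-|\vartheta_2|^2)\,|\xi|^2.
\]
Since $n-2\ge2$, the left side vanishes at some $\xi\ne0$, and so both sides
vanish identically. Thus $\vartheta_1$ and $\vartheta_2$ have equal lengths,
and so do their horizontal parts. Since $\vartheta_j(V)=m_j$, we get
$m_1^2=m_2^2$. In case (b) we obtain
$(\vartheta_1\cdot\xi)(d\alpha\cdot\xi)=(\vartheta_1\cdot d\alpha)|\xi|^2$.
Again both sides vanish identically, and $d\alpha$ is horizontal.
\end{proof}

\subsection{Generic simplicity}

\begin{prop}\label{prop:simple}
For $\varrho$ in a residual set, the spectrum in each weight is simple, and the
spectra in weights $m_1\ne\pm m_2$ are disjoint.
\end{prop}

\begin{proof}
If $f_1$ and $f_2$ are orthonormal eigenfunctions with the same weight and
eigenvalue, then $\phi_1\bar\phi_2$ is invariant and not identically zero. So
(\ref{eqn:Hadamard}) is not scalar for some $h$, and a small perturbation
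lowers the multiplicity. Hence the $i$-th eigenvalue in weight $m$ is simple on
a dense open set.

Suppose that a simple eigenvalue in weight $m_1$ equals a simple eigenvalue in
weight $m_2$ on an open set of $\varrho$. By (\ref{eqn:Hadamard}), the
normalized eigenfunctions satisfy $|\phi_1|=|\phi_2|$ for each such $\varrho$.
Differentiating $\log|\phi_1/\phi_2|=0$ by means of (\ref{eqn:normal}), we find
that $\Re P$ has finite rank. By Lemma~\ref{lem:symbol}(a), $m_1=\pm m_2$. Thus
each of the countably many coincidences to be excluded occurs on a closed
nowhere dense set.
\end{proof}

\subsection{Zeros of complex eigenfunctions}
Let $m\ne0$, and let $\lambda$ be a simple eigenvalue in weight $m$. For nearby
$\varrho$, normalize the eigenfunction $f=f_\varrho$ by $\int f\eta=1$, where
$\eta\in C_c^\infty(\Omega)$ is a fixed function of weight $-m$.

\begin{lem}\label{lem:Hessian}
Let $x\in\Omega\setminus F$ be a zero of $f$, let $|c|=1$, and put
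$g(\varrho)=\Im(c\,f_\varrho(x))$. Then either $dg\ne0$ or the Hessian of $g$
has infinite rank.
\end{lem}

\begin{proof}
Let $\delta$ be the measure
$\psi\mapsto\frac1{2\pi}\int e^{-im\theta}\psi(e^{i\theta}\cdot x)\,d\theta$.
On each nearby domain, $\delta-f(x)\eta$ annihilates $f$. So there is a unique
$G\in L^1$ of weight $-m$, smooth off the orbit of $x$, such that
\[
(\Delta+\lambda)G=\delta-f(x)\eta,\qquad G|_\Sigma=0,\qquad \int Gf=0.
\]
Put $\gamma=\partial_\nu G$. Green's formula gives
\begin{equation}\label{eqn:Green}
\dot f(x)=-\int_\Sigma h\,\phi\,\gamma.
\end{equation}
Since $(\Delta+\lambda)\dot G$ lies in the span of $G$ and $\eta$, formula
(\ref{eqn:normal}) applies to $G$.

We make two observations about the given domain, for which $f(x)=0$. First,
$\gamma$ is not equal to $c'\bar\phi$ on a nonempty open subset of $\Sigma$,
for any $c'\in\C$. Otherwise $G-c'\bar f$ would vanish off the orbit of $x$ by
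unique continuation, and so $\delta=0$. In particular,
$W=\{\phi\gamma\ne0\}\setminus F$ is dense in $\Sigma$. Second, the horizontal
part of the closed form $\vartheta=\Im(d\phi/\phi)$ does not vanish identically
on $W$. Otherwise $\vartheta=mV^\flat/|V|^2$, and so $V^\flat/|V|^2$ would be
closed on $\Sigma\setminus F$. But its integral over an orbit in the
three-sphere $\Sigma\cap\C^2$ is $2\pi$.

Now suppose that $dg=0$ and that the Hessian has finite rank. By
(\ref{eqn:Green}), the invariant function $c\phi\gamma$ is real, and the
variation of $\Im(c\phi\gamma)$ lies in a finite-dimensional space. Divide by
$c\phi\gamma$ and use (\ref{eqn:normal}). We find that
Lemma~\ref{lem:symbol}(b) applies with $\phi_1=\phi$ and $\phi_2=\bar\gamma$.
By the second observation, $|\phi/\gamma|$ is constant on a nonempty open set.
Since the argument of $\phi\gamma$ is locally constant, this contradicts the
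first observation.
\end{proof}

\begin{prop}\label{prop:regular}
For $\varrho$ in a residual set, $0\in\C$ is a regular value of the restriction
to $\Omega\setminus F$ of each eigenfunction of nonzero weight.
\end{prop}

\begin{proof}
Fix $m\ne0$, $i$, and $r$. On the dense open set where the $i$-th eigenvalue in
weight $m$ is simple, consider the condition that each zero of $f$ at distance
at least $1/r$ from $\Sigma\cup F$ is regular. This condition is open, and it
suffices to show that it is dense.

Let $Y\subset\Omega\setminus F$ be compact. By Lemma~\ref{lem:Hessian} and
compactness, there is a finite-dimensional space $E$ of variations of $\varrho$
with the following property. For each small $s\in E$, each zero $x\in Y$ of
$f_s$, and each unit $c$, the function $s\mapsto\Im(cf_s(x))$ has either
nonzero differential or Hessian of rank at least $n+2$. So the triples
$(s,x,c)$ of this kind at which the differential vanishes lie in countably many
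submanifolds of codimension $n+2$ in $E\times\Omega\times S^1$. Their
projection to $E$ is therefore null. For $s$ outside this projection, the map
$(s,x)\mapsto f_s(x)$ is a submersion at each zero with $x\in Y$. By parametric
transversality, for almost every small $s$ each zero of $f_s$ in $Y$ is
regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $\varrho$ lie in the residual sets of Propositions~\ref{prop:simple}
and~\ref{prop:regular}. A non-invariant real eigenfunction is of the form
$\Re f$, where $f$ is an eigenfunction of weight $m\ne0$, and its eigenspace is
spanned by $\Re f$ and $\Im f$.

The set $U=\{f\ne0\}$ is connected, because its complement in $\Omega$ is
closed and is a union of submanifolds of codimension at least two. By
equivariance, $f/|f|:U\to S^1$ is a fiber bundle. The function $f$ has a zero
on each small three-sphere about the origin in $\C^2$, since otherwise its
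degree $m$ on an orbit would vanish. This zero is regular, and so $f/|f|$ has
degree $\pm1$ on a small loop around the zero set. Hence
$\pi_1(U)\to\pi_1(S^1)$ is surjective, and the fibers are connected. The sets
$\{\Re f>0\}$ and $\{\Re f<0\}$ are the preimages of two arcs, and so each is
connected.

Finally, $\Omega$ lies in a ball about the origin. The invariant spherical
harmonics of degree $l$ form a space of dimension $O(l^{n-3})$. So the ball has
$O(\lambda^{(n-1)/2})$ eigenvalues of weight zero below $\lambda$, and by the
min-max principle so does $\Omega$. By Weyl's law, these have density zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, \emph{Modes and quasimodes}, Funct. Anal. Appl.
\textbf{6} (1972), 94--101.

\bibitem{BGS} G.~Blum, S.~Gnutzmann, and U.~Smilansky, \emph{Nodal domains
statistics: a criterion for quantum chaos}, Phys. Rev. Lett. \textbf{88}
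(2002), 114101.

\bibitem{BS} E.~Bogomolny and C.~Schmit, \emph{Percolation model for nodal
domains of chaotic wave functions}, Phys. Rev. Lett. \textbf{88} (2002),
114102.

\bibitem{Bost} J.-B. Bost, \emph{Tores invariants des syst\`emes dynamiques
hamiltoniens}, S\'eminaire Bourbaki, Ast\'erisque \textbf{133--134} (1986),
113--157.

\bibitem{CJLS} D.~Cianci, C.~Judge, S.~Lin, and C.~Sutton, \emph{Spectral
multiplicity and nodal sets for generic torus-invariant metrics},
arXiv:2207.14405.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Quasi-modes sur les vari\'et\'es
riemanniennes}, Invent. Math. \textbf{43} (1977), 15--52.

\bibitem{Fejoz} J.~F\'ejoz, \emph{D\'emonstration du `th\'eor\`eme d'Arnold'
sur la stabilit\'e du syst\`eme plan\'etaire (d'apr\`es Herman)}, Ergodic
Theory Dynam. Systems \textbf{24} (2004), 1521--1582.

\bibitem{GH} S.~Gomes and A.~Hassell, \emph{Semiclassical scarring on tori in
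KAM Hamiltonian systems}, J. Eur. Math. Soc. \textbf{24} (2022), 1769--1790.

\bibitem{Henry} D.~Henry, \emph{Perturbation of the boundary in boundary-value
problems of partial differential equations}, London Math. Soc. Lecture Note
Ser. 318, Cambridge Univ. Press, 2005.

\bibitem{HO} T.~Hoffmann-Ostenhof, open problem in \emph{Geometric aspects of
spectral theory}, Oberwolfach Report 33/2012.

\bibitem{JZ3} J.~Jung and S.~Zelditch, \emph{Number of nodal domains of
eigenfunctions on non-positively curved surfaces with concave boundary}, Math.
Ann. \textbf{364} (2016), 813--840.

\bibitem{JZ} J.~Jung and S.~Zelditch, \emph{Boundedness of the number of nodal
domains for eigenfunctions of generic Kaluza--Klein $3$-folds}, Ann. Inst.
Fourier \textbf{70} (2020), 971--1027.

\bibitem{JZ2} J.~Jung and S.~Zelditch, \emph{$2$-nodal domain theorems for
higher dimensional circle bundles}, arXiv:2207.13498.

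\bibitem{Laz} V.~F. Lazutkin, \emph{KAM theory and semiclassical approximations
to eigenfunctions}, Springer, 1993.

\bibitem{Lewy} H.~Lewy, \emph{On the minimum number of domains in which the
nodal lines of spherical harmonics divide the sphere}, Comm. Partial
Differential Equations \textbf{2} (1977), 1233--1244.

\bibitem{NS} F.~Nazarov and M.~Sodin, \emph{Asymptotic laws for the spatial
distribution and the number of connected components of zero sets of Gaussian
random functions}, J. Math. Phys. Anal. Geom. \textbf{12} (2016), 205--278.

\bibitem{Pereira} A.~L. Pereira, \emph{Eigenvalues of the Laplacian on
symmetric regions}, NoDEA \textbf{2} (1995), 63--109.

\bibitem{PT} G.~Popov and P.~Topalov, \emph{From KAM tori to isospectral
invariants and spectral rigidity of billiard tables}, arXiv:1602.03155.

\bibitem{Poschel} J.~P\"oschel, \emph{Integrability of Hamiltonian systems on
Cantor sets}, Comm. Pure Appl. Math. \textbf{35} (1982), 653--696.

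\bibitem{Stern} A.~Stern, \emph{Bemerkungen \"uber asymptotisches Verhalten von
Eigenwerten und Eigenfunktionen}, Dissertation, G\"ottingen, 1925.

\bibitem{Taylor} M.~E. Taylor, \emph{Partial differential equations II},
Springer, 1996.

\bibitem{Uhl} K.~Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer.
J. Math. \textbf{98} (1976), 1059--1078.

\end{thebibliography}

\end{document}
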